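\documentclass{amsart}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{situation}[thm]{Situation}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oM}{\overline{\mathcal{M}}}
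\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hdr}{h_{\mathrm{dR}}}
\newcommand{\LD}{\mathrm{LD}_{X_0/S_0}}
\newcommand{\pow}[1]{\llbracket #1 \rrbracket}
\newcommand{\art}{\mathbf{Art}_{k\pow{Q}}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\dlog}{dlog}

\title[The log BTT theorem with optimal slopes]{The logarithmic Bogomolov--Tian--Todorov theorem with optimal slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a proper log smooth saturated space over a log point of characteristic $0$ is unobstructed if its log canonical bundle is numerically equivalent to a real section of the ghost sheaf with slopes in $[0,1]$ along the boundary and in $(-1,1)$ across the double locus. Neither interval can be enlarged.
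\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$, a smooth proper variety with torsion canonical bundle has unobstructed deformations; this is the Bogomolov--Tian--Todorov (BTT) theorem \cite{Bog, Tian, Tod, Ran}. It has two logarithmic extensions. Katzarkov--Kontsevich--Pantev \cite{KKP} keep the variety smooth and allow a boundary with fractional coefficients. Felten--Petracci \cite{FP}, building on \cite{KN, CLM, FFR}, allow the variety to degenerate but need a trivial log canonical bundle; they leave the torsion case open \cite[Remark~3.4]{FP}. Triviality is also the Calabi--Yau hypothesis in the later works \cite[Corollary~1.103]{Fel} and \cite{FZ}.

Here we prove a common generalization of the results of \cite{KKP} and \cite{FP}. Its Calabi--Yau hypothesis is purely numerical, and it permits fractional coefficients along the double locus as well as along the boundary. We also determine the exact range of these coefficients.

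Let $k$ be a field of characteristic $0$ and let $Q$ be a sharp toric monoid. We write $k\pow{Q}$ for the completed monoid algebra and $\art$ for the category of Artinian local $k\pow{Q}$-algebras with residue field $k$. Let $S_0=\Spec(Q\to k)$ be the log point, and let $f_0\colon X_0\to S_0$ be proper, log smooth and saturated of relative dimension $d$, with log canonical bundle $\omega_{X_0/S_0}=\Omega^d_{X_0/S_0}$. The functor
\[
\LD\colon \art\longrightarrow \mathbf{Set}
\]
of F.~Kato \cite{FKato} sends $A$ to the set of log smooth liftings of $f_0$ over $\Spec(Q\to A)$, up to isomorphism. It is \emph{smooth} if it takes surjections to surjections.

Let $\oM_{X_0}=\cM_{X_0}/\cO_{X_0}^*$ be the ghost sheaf. A global section $b$ of $\oM{}^{\gp}_{X_0}$ defines a line bundle $\cO(b)$, whose local generators are the lifts of $-b$ to $\cM^{\gp}_{X_0}$. For a divisorial log structure, $b$ is a Cartier divisor supported on the boundary and $\cO(b)$ has its usual meaning. By linearity, every
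\[
\phi\in\Gamma(X_0,\oM{}^{\gp}_{X_0})\otimes\RR
\]
has a class $\cO(\phi)\in\Pic(X_0)\otimes\RR$.

Let $x$ be a geometric point over a point of codimension one in $X_0$. The image of $\oM_{X_0,x}$ in $\oM{}^{\gp}_{X_0,x}/Q^{\gp}$ is isomorphic to $0$, $\NN$ or $\ZZ$ (see \S\ref{sec:logdef} and \S\ref{sec:toric}). We call $x$ a \emph{boundary point} in the second case and a \emph{double point} in the third. The image of $\phi$ in $(\oM{}^{\gp}_{X_0,x}/Q^{\gp})\otimes\RR\simeq\RR$ is then the \emph{slope} of $\phi$ at $x$. At a double point it is defined up to sign.

\begin{definition}
The section $\phi$ is \emph{admissible} if its slope lies in $[0,1]$ at every boundary point and in $(-1,1)$ at every double point.
\end{definition}

We prove:

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic $0$, let $Q$ be a sharp toric monoid, and let $f_0\colon X_0\to S_0=\Spec(Q\to k)$ be proper, log smooth and saturated. If $\omega_{X_0/S_0}$ is numerically equivalent to $\cO(\phi)$ for some admissible $\phi$, then $\LD$ is smooth.
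\end{thm}

The case $\phi=0$ covers torsion, and even numerically trivial, log canonical bundles. In general, $\omega_{X_0/S_0}$ can be positive on some curves and negative on others, even if there is no boundary.

The proof is completed in \S\ref{sec:proof} and does not use the earlier BTT theorems. After a reduction to $Q=\NN$, it has three steps. An induction on the components of $X_0$ shows that a power of $\omega_{X_0/S_0}(-\phi)$ comes from a local system (\S\ref{sec:numerical}). This puts a log connection on $\omega_{X_0/S_0}^{-1}$, whose Hodge--de Rham spectral sequence degenerates (\S\ref{sec:degeneration}). Finally, we glue the de Rham complexes of local liftings by means of the obstruction cocycle, and estimate the cohomology of the resulting complex in two ways. The two estimates force the obstruction to vanish (\S\ref{sec:obstructions}).

\subsection{Applications}

We describe four applications.

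\subsubsection*{Log Calabi--Yau pairs}

Let $D=\sum D_i$ be an snc divisor on a smooth proper variety $X$, and suppose that $K_X+\sum c_iD_i\equiv0$ for real numbers $c_i\in[0,1]$. Then $\phi=\sum(1-c_i)D_i$ is admissible, so locally trivial deformations of $(X,D)$ are unobstructed. For projective $X$ and $\QQ$-linear equivalence this is the result of \cite{KKP}. See also \cite{Iac} and, for R.~Zhang's K\"ahler version, \cite[Theorem~6.1]{Cao}.

\subsubsection*{Simple normal crossing schemes}

Let $k$ be algebraically closed. A d-semistable simple normal crossing scheme $X$ with components $X_1,\dots,X_s$ underlies a log smooth saturated $X_0\to\Spec(\NN\to k)$ with ghost sheaf $\bigoplus_i\NN_{X_i}$ \cite{KN, FKato}. Taking $\phi=(a_1,\dots,a_s)$ gives:

\begin{cor}
Let $X$ be a proper d-semistable simple normal crossing scheme. Suppose there are real numbers $a_i$ such that $|a_i-a_j|<1$ whenever $X_i\cap X_j\neq\emptyset$, and
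\[
K_{X_i}+\sum_{j\neq i}(1+a_i-a_j)\,(X_i\cap X_j)\equiv0\qquad\text{for every }i.
\]
Then $\LD$ is smooth. In particular, $X$ has a formal semistable smoothing.
\end{cor}

For instance, let $X_1$ be a rational surface with a smooth rational $(-4)$-curve in $|-2K_{X_1}|$, and glue this curve to a conic in $X_2=\PP^2$. This is the simplest flower pot degeneration of Enriques surfaces \cite{Mor}. Neither $\omega_X$ nor its inverse is nef, but the corollary applies with $(a_1,a_2)=(0,\frac12)$.

\subsubsection*{Weak Fano spaces}

Adding a general divisor to the log structure yields:

\begin{cor}\label{cor:fano}
Let $f_0$ be proper, log smooth and saturated. Suppose that, for some admissible $\phi$ and some $N\geq1$ with $N\phi$ integral, $\cH=\omega_{X_0/S_0}^{-N}(N\phi)$ is globally generated and $H^1(X_0,\cH)=0$. Then $\LD$ is smooth.
\end{cor}

By \cite[Theorems~1.10 and~1.16]{Fuj}, the hypothesis holds with $\phi=0$ for every projective d-semistable normal crossing scheme whose anticanonical bundle is nef, and big on every stratum. This extends the unobstructedness theorems of Sano \cite{Sano} for weak Fano manifolds and of Tziolas \cite{Tzi} for d-semistable Fano varieties.

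\subsubsection*{Line bundles}

The following statement is proved in \cite{Fel} when the log canonical bundle is trivial.

\begin{cor}\label{cor:line}
In the setting of Theorem~\ref{thm:main}, the deformations of the pair $(X_0,\cL_0)$ are unobstructed for every line bundle $\cL_0$. In particular, if $X_0$ is projective, then there is a flat projective $k\pow{Q}$-scheme whose truncations underlie compatible log smooth deformations of $f_0$.
\end{cor}

\subsection{Generalizations}

Theorem~\ref{thm:main} becomes false if either interval in the definition of admissibility is replaced by a larger one.

\begin{thm}\label{thm:sharp}
Let $k$ be algebraically closed and let $m\geq1$. In each of the following cases there exist a projective log smooth saturated $f_0$ and a section $\phi$ with $\omega_{X_0/S_0}\equiv\cO(\phi)$ such that $\LD$ is not smooth:
\begin{enumerate}
\item $Q=\NN$, $d=2$, there are no boundary points, and all slopes are $\pm1$;
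\item $Q=0$, $d=4$, one slope is $-\frac1m$, and the others lie in $[0,1]$;
\item $Q=0$, $d=3$, one slope is $1+\frac1m$, and the others lie in $[0,1]$.
\end{enumerate}
\end{thm}

Note that there are no double points if $Q=0$. In another direction, \cite{Fel} and \cite{FZ} allow certain log singularities when the log canonical bundle is trivial. We do not treat log singularities here.

\subsection*{Notation and conventions}

Log schemes are fine and saturated, with log structures in the \'etale topology. All differentials are logarithmic, and $\Theta$ is the dual of the relative $\Omega^1$. In $\Omega^\bullet_{X/k}$, the field $k$ has the trivial log structure. The symbol $\equiv$ means equality of degrees on all proper curves. We set $A_n=k[t]/(t^{n+1})$. By $\dim H^\bullet$ we mean the sum of the dimensions of all cohomology groups.

\section{Smooth deformation functors and slopes}

\subsection{Deformation functors}

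A homomorphism $w\colon Q\to\NN$ is \emph{local} if $w^{-1}(0)=\{0\}$. It turns $k\pow{t}$ and $A_n$ into $k\pow{Q}$-algebras via $z^q\mapsto t^{w(q)}$. The next criterion and its proof are adapted from \cite[Propositions~2.7 and~2.8]{FP}.

\begin{proposition}\label{prop:curves}
Let $F\colon\art\to\mathbf{Set}$ be a deformation functor with a hull. If $F(A_n)\to F(A_{n-1})$ is surjective for every local $w$ and every $n\geq1$, then $F$ is smooth.
\end{proposition}

\begin{proof}
Write the hull as $R=k\pow{Q}\pow{x_1,\dots,x_r}/I$ with $r$ minimal. Then the partial derivatives $\partial g/\partial x_i$ of every $g\in I$ lie in the maximal ideal. Since $\mathrm{Hom}(R,-)\to F$ is smooth, $\mathrm{Hom}(R,-)$ inherits the lifting hypothesis, and it is enough to prove $I=0$.

Fix $w$ and $a\in(tk\pow{t})^r$. Suppose that the values $g(a)$, for $g\in I$, generate a non-zero ideal $(t^n)$. Then $n\geq1$, and $a$ defines a map $R\to A_{n-1}$. A lifting to $A_n$ is given by some $a'$, congruent to $a$ modulo $t^n$, with $g(a')\in(t^{n+1})$ for all $g\in I$. Taylor's formula gives $g(a)-g(a')\in(t^{n+1})$, which contradicts the choice of $n$. Hence $g(a)=0$ for all $w$, $a$ and $g\in I$.

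Now let $0\neq g\in k\pow{Q\oplus\NN^r}$. The monoid ideal generated by the support of $g$ is finitely generated. So a general local homomorphism $Q\oplus\NN^r\to\NN$ attains its minimum on this support exactly once, and the induced map to $k\pow{t}$ does not kill $g$. Thus $g\notin I$.
\end{proof}

\subsection{Log smooth deformation theory}\label{sec:logdef}

The functor $\LD$ has a hull \cite[Theorem~8.7]{FKato}. We recall the obstruction theory from \cite[Proposition~3.14]{KKato}. Let $B\to A$ be a small extension with kernel $I$, and let $X_A$ be a deformation. Every affine open subset of $X_A$ has a log smooth lifting over $B$, unique up to isomorphism and flat over $B$. Choose liftings on an affine cover and isomorphisms on the overlaps. Their failure to be compatible on triple overlaps is a \v Cech cocycle. Its class
\[
\ob(X_A)\in H^2(X_0,\Theta_{X_0/S_0})\otimes I
\]
vanishes if and only if $X_A$ lifts.

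As $f_0$ is saturated, base change along a local homomorphism $Q\to\NN$ does not change the underlying schemes, the relative differentials, or the sheaf $\oM{}^{\gp}_{X_0}/Q^{\gp}$ together with the image of $\oM_{X_0}$. So it preserves slopes and obstruction classes. This will allow us to work in the following setting, which is in force until the end of \S\ref{sec:obstructions}.

\begin{situation}\label{sit}
The field $k$ is algebraically closed, $Q=\NN$, and $\phi$ is admissible and rational, i.e., it lies in $\Gamma(X_0,\oM{}^{\gp}_{X_0})\otimes\QQ$. The log structure of $A_n$ is given by $1\mapsto t$, and $t$ also denotes the corresponding section of the log structure.
\end{situation}

\subsection{Toric models}\label{sec:toric}

By the chart criterion for log smoothness (\cite[Theorem~3.5]{KKato}, \cite[IV, \S3.3]{Ogus}), every closed point $x\in X_0$ has an affine \'etale neighborhood $U$ with a strict \'etale map
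\[
U\longrightarrow\Spec\big(P\to k[P]/(t)\big),\qquad t=z^\rho,
\]
which sends $x$ to the closed torus orbit. Here $P\simeq\oM_{X_0,x}\oplus\ZZ^c$ for some $c$, and $\rho\in P$. After shrinking $U$, the section $\phi$ comes from an element of $P^{\gp}\otimes\QQ$, again denoted by $\phi$. We call these data a \emph{toric model}. By uniqueness, any log smooth lifting of $U$ over $A_n$ is strict \'etale over $\Spec k[P]/(t^{n+1})$.

Since $X_0$ is reduced, the primitive inner normals to the facets of $P$ take the value $1$ or $0$ on $\rho$. Denote the former by $v_i$ and the latter by $u_l$. Set $\Lambda=P^{\gp}/\ZZ\rho$ and
\[
C=\{m\in\Lambda_\RR\mid u_l(m)\geq0\text{ for all }l\},\qquad
\sigma_i=\{m\in C\mid (v_j-v_i)(m)\geq0\text{ for all }j\}.
\]
The cones $\sigma_i$ subdivide $C$. The components of $\Spec k[P]/(t)$ are the toric varieties $Y_i=\Spec k[\sigma_i\cap\Lambda]$; let $U_i\subseteq U$ be their preimages. Each $e\in C\cap\Lambda$ has a unique lift $\hat e\in P$ with $\min_iv_i(\hat e)=0$. The monomials $t^jz^{\hat e}$ with $0\leq j\leq n$ form a basis of $k[P]/(t^{n+1})$. The restriction of $z^{\hat e}$ to $Y_i$ is $z^e$ if $e\in\sigma_i$, and is $0$ otherwise.

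At a generic point $\eta$ of $X_0$ the ghost sheaf is $\NN\rho$. So $\phi_\eta=a(\eta)\rho$ for a rational number $a(\eta)$, the \emph{value} of $\phi$ on that component. On $U_i$ the value is $a_i=v_i(\phi)$.

The boundary and double points lie over the generic points of the toric divisors of the $Y_i$. These correspond to the facets of the $\sigma_i$, and all of them occur, because $x$ maps to the closed orbit. Let $\nu\colon\Lambda\to\ZZ$ be the primitive inner normal to a facet of $\sigma_i$. The slope at the corresponding point is $\nu(\phi)$, and there are two cases.
\begin{itemize}
\item The facet lies in the boundary of $C$. Then we have a boundary point and $\nu$ is one of the $u_l$. Every $u_l$ arises in this way, so $0\leq u_l(\phi)\leq1$ for all $l$.
\item The facet meets the interior of $C$. Then we have a double point, so $|\nu(\phi)|<1$. It lies on a second component $Y_j$, and $v_j-v_i$ is a positive multiple of $\nu$. In particular, $\nu(\phi)$ has the same sign as $a_j-a_i$.
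\end{itemize}

For $e\in C\cap\Lambda$ we set
\[
a(e)=\min\{a_i\mid e\in\sigma_i\},\qquad J(e)=\{i\mid e\in\sigma_i,\ a_i=a(e)\}.
\]
Let $\zeta_e$ be the rational function which is $z^e$ on the $Y_i$ with $i\in J(e)$, and $0$ on the other components.

\begin{lemma}\label{lem:walls}
Let $e\in\Lambda$.
\begin{enumerate}
\item If $0<\lambda<1$, then $e+\lambda\phi\in C$ if and only if $e\in C$.
\item If $e\in C$ and $0<\lambda\leq1$, then $e+\lambda\phi\in\sigma_i$ if and only if $i\in J(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $u_l(e)\in\ZZ$ and $0\leq\lambda u_l(\phi)<1$. In (2), we always have $u_l(e+\lambda\phi)\geq0$. Every other facet normal $\nu$ of $\sigma_i$ satisfies $\nu(e)\in\ZZ$ and $|\nu(\phi)|<1$, so the sign of $\nu(e+\lambda\phi)$ is independent of $\lambda\in(0,1]$. We may therefore take $\lambda$ small. Then $v_i(\hat e)+\lambda a_i$ is minimal exactly for $i\in J(e)$.
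\end{proof}

\subsection{A filtration}\label{sec:filtration}

Let $\tilde U$ be a log smooth lifting over $A_n$ of an open subset $U\subseteq X_0$. At a generic point $\eta$, the maximal ideal of $\cO_{\tilde U,\eta}$ is $(t)$. For $\alpha\in\QQ$, let $V^\alpha\subseteq\cO_{\tilde U}$ be the sheaf of functions whose germ at every $\eta$ lies in $(t^j)$, where $j=\max\{0,\lceil\alpha-a(\eta)\rceil\}$. This is a finite decreasing filtration by coherent ideals. It is compatible with \'etale localization and with isomorphisms of liftings, and $tV^\alpha\subseteq V^{\alpha+1}$. Since $dt=t\dlog t$ and $\Omega^1_{\tilde U/k}$ is locally free, we have $dV^\alpha\subseteq V^\alpha\Omega^1_{\tilde U/k}$.

Let $\cK$ be the sheaf of rational functions on $X_0$. There is an injective \emph{leading coefficient} map $\gr_V^\alpha\cO_{\tilde U}\to\cK|_U$. At $\eta$, it sends $g$ to the residue class of $g/t^j$ if $j=\alpha-a(\eta)$ belongs to $\{0,\dots,n\}$, and to $0$ otherwise. For $n=0$ we obtain coherent sheaves with log connection
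\[
\cG_a=\gr_V^a\cO_{X_0}\subseteq\cK,
\]
supported on the components where $\phi$ has value $a$.

\begin{lemma}\label{lem:graded}
In a toric model, $\cG_a$ is the pull-back of the module with $k$-basis $\{\zeta_e\mid a(e)=a\}$. For every $n$, the leading coefficient map is an isomorphism
\[
\gr_V^\alpha\cO_{\tilde U}\xrightarrow{\ \simeq\ }\bigoplus_{j=0}^n\cG_{\alpha-j}|_U.
\]
\end{lemma}

\begin{proof}
We compare two subsheaves of $\cK|_U$, so we may work in $k[P]/(t^{n+1})$. There $V^\alpha$ is torus invariant, hence a monomial ideal. At the generic point of $Y_i$, the basis element $t^jz^{\hat e}$ is a unit times $t^{j+v_i(\hat e)}$. Lemma~\ref{lem:walls}(2) with $\lambda=1$ says that $v_i(\hat e)+a_i$ is minimal exactly for $i\in J(e)$. For these indices, $v_i(\hat e)=0$ and $a_i=a(e)$. Hence $t^jz^{\hat e}\in V^\alpha$ if and only if $\alpha\leq j+a(e)$, and for $\alpha=j+a(e)$ its leading coefficient is $\zeta_e$. Both claims follow.
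\end{proof}

\section{Proofs}

\subsection{Numerical equivalence and local systems}\label{sec:numerical}

We call a line bundle $L$ on $X_0$ \emph{$\phi$-flat} if there is an isomorphism
\begin{equation}\label{eq:flat}
L^{N}\simeq\cO(-N\phi)\otimes_k\EE,
\end{equation}
where $N\geq1$, the section $N\phi$ is integral, and $\EE$ is a locally constant \'etale sheaf of one-dimensional $k$-vector spaces.

\begin{proposition}\label{prop:flat}
If $\omega_{X_0/S_0}\equiv\cO(\phi)$, then $\omega_{X_0/S_0}^{-1}$ is $\phi$-flat.
\end{proposition}

We need two known results, which hold over $k$ by the Lefschetz principle. Let $Z$ be a smooth projective variety, and let $\Gamma$ be a $\QQ$-divisor on $Z$ with snc support and coefficients in $[0,1]$.
\begin{itemize}
\item[(a)] If $K_Z+\Gamma$ is numerically equivalent to an effective $\QQ$-divisor, then it is $\QQ$-linearly equivalent to one \cite{CKP}.
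\item[(b)] Let $D\sim_\QQ K_Z+\Gamma$ be an integral divisor, and let $G$ be an effective divisor with $\Supp G\subseteq\Supp\Gamma$. Then $H^q(Z,\cO(D))\to H^q(Z,\cO(D+G))$ is injective for all $q$ \cite{Amb}.
\end{itemize}
The use of (b) to lift sections from the non-log canonical locus is also due to Ambro.

\begin{lemma}\label{lem:abundance}
Let $Y$ be a normal proper variety and let $\Delta\geq0$ be a $\QQ$-divisor such that $K_Y+\Delta$ is $\QQ$-Cartier and numerically trivial. Suppose that $K_Y+\Delta$ becomes $\QQ$-linearly trivial on every smooth projective variety which maps to the non-log canonical locus of $(Y,\Delta)$. Then $K_Y+\Delta\sim_\QQ0$.
\end{lemma}

\begin{proof}
Take a log resolution $\pi\colon Z\to Y$ with $Z$ projective, and write
\[
H:=\pi^*(K_Y+\Delta)=K_Z+\Gamma+G-B.
\]
Here a coefficient $c>1$ of $H-K_Z$ contributes $\lceil c\rceil-1$ to $G$, a coefficient $c<0$ contributes $-\lfloor c\rfloor$ to $B$, and $\Gamma$ is the rest. Thus $\Gamma$ is as above and $\Supp G\subseteq\Supp\Gamma$. The divisor $B$ is exceptional and has no component in common with $G$.

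It suffices to show that $H+B$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. Indeed, the same then holds for $K_Y+\Delta$ by push-forward. An effective numerically trivial $\QQ$-Cartier divisor on $Y$ is zero, as one sees on $Z$. If $G=0$, we conclude by (a).

Otherwise, let $G_i$ be the components of $G$, and let $T$ be the identity component of the kernel of $\Pic^0_Z\to\prod_i\Pic_{G_i}$. By hypothesis, a multiple of $H$ lies in the abelian variety $T$. As $T$ is divisible, there is an integral divisor $H_0\sim_\QQ H$ with class in $T$. The kernel of $\Pic_G\to\prod_i\Pic_{G_i}$ is quasi-affine \cite[XII, Th\'eor\`eme~1.1]{SGA6}, so $T\to\Pic_G$ is constant. Hence $\cO_G(H_0)$ is trivial, and $\cO_G(H_0+B)$ has a non-zero section. By (b) for $D=H_0+B-G$ and $q=1$, this section lifts to $H^0(Z,\cO(H_0+B))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
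Choose $N$ with $N\phi$ integral and set $\cN=\omega_{X_0/S_0}^N(-N\phi)$. Let $Y$ be the normalization of a component of $X_0$ on which $\phi$ has value $a$. We show by increasing induction on $a$ that $\cN|_Y$ is torsion.

\'Etale locally, $Y$ is one of the toric varieties $Y_i$. Let $D_Y$ be the reduced divisor given by the toric boundary. Then $\omega_{X_0/S_0}|_Y=\cO(K_Y+D_Y)$. The rational section $t^{-Na}$ of $\cO(N\phi)|_Y$ has order $N\nu(\phi)$ along the toric divisor with normal $\nu$. Thus
\[
\cN|_Y\simeq\cO(N(K_Y+\Delta)),
\]
where $\Delta$ is supported on $D_Y$ and has coefficients $1-\nu(\phi)\geq0$. As $(Y,D_Y)$ is log canonical, so is $(Y,\Delta)$ away from the divisors with $\nu(\phi)<0$. By \S\ref{sec:toric}, each of these divisors maps into a component of $X_0$ with value less than $a$.

Let $W$ be a smooth projective variety mapping to the non-log canonical locus. A finite normal cover of $W$ maps to the normalization of such a component, so by induction $\cN$ is torsion on this cover. Taking norms, we see that $\cN$ is torsion on $W$. Now Lemma~\ref{lem:abundance} completes the induction.

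After enlarging $N$, we have a trivialization $s$ of $\cN$ on the normalization $X'$ of $X_0$. The ratio of its two pull-backs to the reduced proper scheme $(X'\times_{X_0}X')_{\mathrm{red}}$ is locally constant. Take a toric model $U$ at $x$. Then $s$ gives generators $s_i$ of $\cN|_{U_i}$ whose ratios on the reduced schemes $U_i\cap U_j$ are locally constant. Rescale the $s_i$ so that they agree at $x$. After shrinking $U$, they agree on all $U_i\cap U_j$. The sequence
\[
0\to\cO_U\to\prod_i\cO_{U_i}\to\prod_{i<j}\cO_{U_i\cap U_j}
\]
is exact, as one checks on monomials, so the $s_i$ glue. Thus $\cN$ has \'etale local generators which are locally constant multiples of $s$ on the normalization. The ratio of two of them is locally constant because $X_0$ is reduced. These generators define a local system, and its dual is the required $\EE$.
\end{proof}

\subsection{Hodge--de Rham degeneration}\label{sec:degeneration}

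Every $\cO(b)$ has a canonical integrable log connection over $k$, given by $\nabla m=\dlog m\otimes m$ for local lifts $m$ of $-b$. Fix a $\phi$-flat line bundle $L$ and an isomorphism \eqref{eq:flat}. There is a unique connection on $L$ which makes \eqref{eq:flat} horizontal. Explicitly, a local generator $\ell$ satisfies $\ell^N=m\otimes\mu$, with $m$ a lift of $N\phi$ and $\mu$ a section of $\EE$, and
\begin{equation}\label{eq:connection}
\nabla\ell=\tfrac1N\dlog m\otimes\ell\ \in\ \Omega^1_{X_0/k}\otimes L.
\end{equation}
For a coherent sheaf $\cF$, set $h(\cF)=\sum_r\dim H^\bullet(X_0,\Omega^r_{X_0/S_0}\otimes\cF)$. If $\cF$ has an integrable connection, set $\hdr(\cF)=\dim\mathbb{H}^\bullet(X_0,\Omega^\bullet_{X_0/S_0}\otimes\cF)$. We always have $\hdr\leq h$, and both numbers are subadditive in short exact sequences.

\begin{thm}\label{thm:degeneration}
If $L$ is $\phi$-flat, then $\hdr(L)=h(L)$.
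\end{thm}

We follow Deligne--Illusie \cite{DI} and iterate Frobenius on line bundles as in \cite{EV, PR}. The additional point is that, at double points, the sheaf of horizontal sections need not be locally free.

\begin{proof}
Choose a finitely generated subring $R\subseteq k$, smooth over $\ZZ[1/N]$, over which the following are defined: the proper morphism $f_0$, finitely many toric models covering $X_0$, the section $N\phi$, the bundle $L$, a cocycle of locally constant units for $\EE$, and \eqref{eq:flat}. After localizing $R$, the Hodge and de Rham cohomology modules of $L$ are free and commute with base change. By Dirichlet's theorem, $R$ has a finite residue field $\kappa$ of characteristic $p>d$ with $N\mid p-1$. It suffices to prove $h(L)\leq\hdr(L)$ on the fiber $X$ over $\kappa$. Its toric models have the same combinatorial data, so Lemma~\ref{lem:walls} and the description of the sheaves $\cG_a$ remain valid.

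Let $\Omega^\bullet$ be the de Rham complex of $X$ over the log point, and let $\Fr$ be the absolute Frobenius of $X$. Since $R$ is smooth, $X$ has a log smooth lifting over $\Spec(\NN\to W_2(\kappa))$, where $1\mapsto0$. Frobenius lifts to this base, so the Frobenius twist of $X$ lifts too. Saturated morphisms are of Cartier type. Hence \cite[Theorem~4.12]{KKato} gives an isomorphism
\begin{equation}\label{eq:DI}
\Fr_*\Omega^\bullet\simeq\bigoplus_r\Omega^r[-r]
\end{equation}
in the derived category of $\cO_X$-modules.

Set $b=(p-1)\phi$, and let $\cC\subseteq\Fr_*\cO(b)$ be the $\cO_X$-module of sections which are horizontal relative to the log point. We claim:
\begin{itemize}
\item[(i)] multiplication $\cC\otimes\cH^r(\Fr_*\Omega^\bullet)\to\cH^r(\Fr_*(\Omega^\bullet(b)))$ is an isomorphism;
\item[(ii)] $\cC\simeq\bigoplus_a\cG_a$.
\end{itemize}
These complexes commute with \'etale base change. In a toric model, $\Omega^\bullet(b)$ is
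\[
\bigoplus_{m\in C\cap\Lambda}z^{\hat m}\cdot z^{-b}\otimes\textstyle\bigwedge^\bullet(\Lambda\otimes\kappa),
\]
and the differential on the summand $m$ is the wedge product with $m-b$. This differential is zero if $m-b\in p\Lambda$, and otherwise the summand is acyclic. The same description holds for $b=0$, and (i) follows.

For (ii), trivialize $\cO(b)$ at each generic point $\eta$ by $t^{-(p-1)a(\eta)}$. This embeds $\cC$ into $\Fr_*\cK$. The map $g\mapsto g^p$ embeds $\bigoplus_a\cG_a$ into $\Fr_*\cK$ as well. We compare the two images in a toric model. Write
\[
m=pe+b=p\big(e+\tfrac{p-1}{p}\phi\big),\qquad e\in\Lambda.
\]
By Lemma~\ref{lem:walls}, we have $m\in C$ if and only if $e\in C$, and then $m\in\sigma_i$ if and only if $i\in J(e)$. So the basis element $z^{\hat m}\cdot z^{-b}$ of $\cC$ maps to $\zeta_e^p$, and the two images agree.

By \eqref{eq:DI} and (i), the multiplication map $\cC\otimes^{\mathbf L}\Fr_*\Omega^\bullet\to\Fr_*(\Omega^\bullet(b))$ is a quasi-isomorphism, and its source is $\bigoplus_r\cC\otimes\Omega^r[-r]$. Let $\cL$ be a line bundle, and give $\Fr^*\cL$ its canonical connection. The projection formula and (ii) yield
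\begin{equation}\label{eq:step}
\hdr(\Fr^*\cL\otimes\cO(b))=\sum_ah(\cL\otimes\cG_a)\geq h(\cL).
\end{equation}

Define $L_0=L$ and $L_{j+1}=\Fr^*L_j\otimes\cO(b)$. The canonical connection on $\Fr^*L_j=L_j^p$ is the $p$-th tensor power of any connection on $L_j$. So, as line bundles with connection,
\[
L_j\simeq L^{p^j}((p^j-1)\phi)\simeq L\otimes_\kappa\EE^{\otimes(p^j-1)/N}.
\]
The order of $\EE$ divides $|\kappa|-1$. Choose $j\geq1$ such that $N(|\kappa|-1)$ divides $p^j-1$. Then $L_j\simeq L$ with its connection, and \eqref{eq:step} gives
\[
h(L)\leq\hdr(L_1)\leq h(L_1)\leq\dots\leq\hdr(L_j)=\hdr(L).\qedhere
\]
\end{proof}

\subsection{Obstructions}\label{sec:obstructions}

We now prove a twisted logarithmic form of Kodaira's principle that obstructions annihilate cohomology (cf.\ \cite{IM1}). It needs no assumption on $\omega_{X_0/S_0}$.

\begin{thm}\label{thm:kodaira}
Let $L$ be $\phi$-flat, let $n\geq1$, and let $X$ be a log smooth deformation of $f_0$ over $A_{n-1}$. Let $\ob(X)\in H^2(X_0,\Theta_{X_0/S_0})$ be the obstruction to lifting $X$ over $A_n$. Then the contraction
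\[
\ob(X)\ctr-\colon H^q(X_0,\Omega^r_{X_0/S_0}\otimes L)\longrightarrow H^{q+2}(X_0,\Omega^{r-1}_{X_0/S_0}\otimes L)
\]
vanishes for all $q$ and $r$.
\end{thm}

The complex $K$ in the proof is modeled on the crystalline cohomology of $X$ over $A_n$; see \cite{BT, Zou} for crystalline approaches to the BTT theorem without log structures. The lower bound for its cohomology adapts Steenbrink's residue argument \cite{Ste} and rests on the following lemma.

\begin{lemma}\label{lem:acyclic}
If $\lambda\in k$ and $\lambda\neq a$, then the complex $\Omega^\bullet_{X_0/k}\otimes\cG_a\otimes L$ with differential $\nabla_\lambda=\nabla-\lambda\dlog t\wedge$ has zero hypercohomology.
\end{lemma}

\begin{proof}
The terms are coherent, so it suffices to prove acyclicity \'etale locally, in a toric model. Filter $\cG_a$ by the subsheaves of sections which vanish on $U_1,\dots,U_i$. The non-zero quotients are ideals of $\cO_{U_i}$ with $a_i=a$, stable under the differential.

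Let $\iota$ be the contraction with the log vector field $\dlog z^m\mapsto v_i(m)$. This field induces the zero derivation on $Y_i$, hence on $U_i$. A lift of $N\phi$ is a unit times $z^{N\phi}$, so \eqref{eq:connection} gives $\iota\nabla_\lambda(g\ell)=(a-\lambda)g\ell$ for functions $g$ on $U_i$. Wedge products of the forms $\dlog z^m$ are closed, as are their contractions. Therefore $\nabla_\lambda\iota+\iota\nabla_\lambda=a-\lambda$ on the $i$-th quotient complex, which is thus acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kodaira}]
\emph{Step 1: lifting $L$.}
Let $\tilde U$ be a log smooth lifting of an open subset $U\subseteq X_0$. It has the same \'etale site and ghost sheaf as $U$, so $\cO(-N\phi)\otimes\EE$ is defined on $\tilde U$. The $N$-th power map is bijective on $1+t\cO_{\tilde U}$. Hence $L|_U$, together with \eqref{eq:flat}, lifts to a line bundle $L_{\tilde U}$, uniquely up to unique isomorphism. Formula \eqref{eq:connection} defines an integrable connection on $L_{\tilde U}$. In particular, we have a line bundle $L_X$ on $X$.

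Suppose that $\tilde U$ is defined over $A_n$. An automorphism $\gamma$ of $\tilde U$ which is the identity modulo $t^n$ corresponds to a section $\theta$ of $\Theta_{X_0/S_0}$. Set $\iota=t^n\theta\ctr-$. Then $\gamma$ acts by $g\mapsto g+\iota(dg)$ on functions and by $m\mapsto m(1+\iota(\dlog m))$ on the log structure. It therefore acts by $\ell\mapsto\ell+\iota(\nabla\ell)$ on generators of $L_{\tilde U}$. It follows that
\begin{equation}\label{eq:cartan}
\gamma-1=\nabla\iota+\iota\nabla\qquad\text{on }\Omega^\bullet_{\tilde U/k}\otimes L_{\tilde U},
\end{equation}
since both sides are derivations and agree on $g$, $dg$, $\dlog m$ and $\ell$.

\smallskip
\emph{Step 2: the complexes.}
Choose a finite affine open cover $\{W_i\}$ of $X$, liftings $\tilde W_i$ over $A_n$, and isomorphisms of liftings on the overlaps. Set $\cA_i^\bullet=\Omega^\bullet_{\tilde W_i/k}\otimes L_{\tilde W_i}$. For $i<j$, let $g_{ij}\colon\cA_j^\bullet\to\cA_i^\bullet$ be the induced isomorphism on $W_{ij}$. By \eqref{eq:cartan},
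\[
g_{ij}g_{jl}-g_{il}=\nabla\iota_{ijl}+\iota_{ijl}\nabla,\qquad \iota_{ijl}=t^n\theta_{ijl}\ctr-,
\]
where the cocycle $(\theta_{ijl})$ represents $\ob(X)$. The map $\iota_{ijl}\colon\cA_l^\bullet\to\cA_i^{\bullet-1}$ is reduction modulo $t$, followed by contraction on $X_0$ and multiplication by $t^n$.

On $\tilde K^{q,r}=\prod_{i_0<\dots<i_q}\cA^r_{i_0}(W_{i_0\dots i_q})$ define
\begin{align*}
(\delta c)_{i_0\dots i_{q+1}}&=g_{i_0i_1}c_{i_1\dots i_{q+1}}+\sum_{s=1}^{q+1}(-1)^sc_{i_0\dots\widehat{i_s}\dots i_{q+1}},\\
(\tau c)_{i_0\dots i_{q+2}}&=\iota_{i_0i_1i_2}c_{i_2\dots i_{q+2}}.
\end{align*}
We have $(\delta^2c)_{i_0\dots i_{q+2}}=(g_{i_0i_1}g_{i_1i_2}-g_{i_0i_2})c_{i_2\dots i_{q+2}}$, so $\delta^2=\nabla\tau+\tau\nabla$. Clearly $\delta$ commutes with $\nabla$. It commutes with $\tau$ because $\tau$ is $t^n$ times the cup product with a $2$-cocycle on $X_0$. Finally $\tau^2=0$, since $t^{2n}=0$. Hence
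\[
D=\delta+(-1)^q(\nabla-\tau)
\]
is a differential on $\tilde K=\bigoplus\tilde K^{q,r}$, graded by $q+r$.

The same formulas with forms relative to $A_n$ define a quotient complex $K$. The operator $\varepsilon=(-1)^q\dlog t\wedge$ anticommutes with $D$ and gives an exact sequence
\begin{equation}\label{eq:GM}
0\longrightarrow K[-1]\xrightarrow{\ \varepsilon\ }\tilde K\longrightarrow K\longrightarrow0.
\end{equation}

\smallskip
\emph{Step 3: a lower bound.}
The ideals $V^\alpha$ filter $K$ and $\tilde K$ by subcomplexes, and \eqref{eq:GM} stays exact on each step. The operator $\tau$ raises this filtration by $n$, so it vanishes on $\gr_V$. By Lemma~\ref{lem:graded}, $\gr_V^\alpha K$ is therefore the usual \v Cech complex of
\[
\bigoplus_{j=0}^n\Omega^\bullet_{X_0/S_0}\otimes\cG_{\alpha-j}\otimes L.
\]
The complex $\gr_V^\alpha\tilde K$ has the same description with $\Omega^\bullet_{X_0/k}$, where the $j$-th summand has differential $\nabla+j\dlog t\wedge$. By Lemma~\ref{lem:acyclic}, $(\gr_V^\alpha\tilde K,D-\lambda\varepsilon)$ is acyclic for $\lambda\neq\alpha$.

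Choose a $k$-linear section $s\colon K\to\tilde K$ which respects the grading and the filtration. Define a filtered endomorphism $\Psi$ of $K$ by $Ds-sD=\varepsilon\Psi$. The left-hand side anticommutes with $D$, so $\Psi$ commutes with $D$. For the differential $D-\lambda\varepsilon$, the connecting map of \eqref{eq:GM} on $H^\bullet(\gr_V^\alpha K)$ is $\Psi-\lambda$. Hence $\alpha$ is the only eigenvalue of $\Psi$ on this finite-dimensional space. The differentials in the spectral sequence of $(K,V)$ commute with $\Psi$ and connect different values of $\alpha$, so they vanish. With Theorem~\ref{thm:degeneration} we obtain
\begin{equation}\label{eq:lower}
\dim H^\bullet(K)=(n+1)\sum_a\hdr(\cG_a\otimes L)\geq(n+1)\,\hdr(L)=(n+1)\,h(L).
\end{equation}

\smallskip
\emph{Step 4: an upper bound.}
Now filter $K$ by the subcomplexes $F^r=K^{\bullet,\geq r}+t^nK^{\bullet,r-1}$. Then
\[
\gr_F^rK=(K^{\bullet,r}/t^n)\oplus t^nK^{\bullet,r-1}.
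\]
The first summand is the \v Cech complex of $\Omega^r_{X/A_{n-1}}\otimes L_X$, and the second is that of $\Omega^{r-1}_{X_0/S_0}\otimes L$. The only other component of the differential is $\pm\tau$, from the first summand to the second. Up to sign, it induces the composition
\[
\beta_r\colon H^\bullet(X,\Omega^r_{X/A_{n-1}}\otimes L_X)\xrightarrow{\ \mathrm{res}\ }H^\bullet(X_0,\Omega^r_{X_0/S_0}\otimes L)\xrightarrow{\ob(X)\ctr}H^{\bullet+2}(X_0,\Omega^{r-1}_{X_0/S_0}\otimes L).
\]
Consequently
\[
\dim H^\bullet(K)\leq\sum_r\dim H^\bullet(X,\Omega^r_{X/A_{n-1}}\otimes L_X)+h(L)-2\sum_r\operatorname{rank}\beta_r.
\]
The $t$-adic filtration shows that the first sum is at most $n\,h(L)$, and that equality forces every map $\mathrm{res}$ to be surjective. By \eqref{eq:lower}, equality does hold and all $\beta_r$ vanish. The theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and of its corollaries}\label{sec:proof}

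We return to arbitrary $k$, $Q$ and $\phi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\phi=\sum_jr_jb_j$ with $r_j\in\RR$ and $b_j$ integral. The condition $\omega_{X_0/S_0}\equiv\cO(\phi)$ says that $(r_j)$ lies in a rational affine subspace. Admissibility is a finite system of weak or strict linear inequalities with integer coefficients. Such a system has a rational solution if it has a real one, so we may assume that $\phi$ is rational.

By Proposition~\ref{prop:curves}, it is enough to show that, for every local $w\colon Q\to\NN$, the obstruction to lifting a deformation $X$ from $A_{n-1}$ to $A_n$ vanishes. This can be checked after base change along $w$ and extension to the algebraic closure of $k$. So we are in Situation~\ref{sit}.

By Proposition~\ref{prop:flat}, Theorem~\ref{thm:kodaira} applies to $L=\omega_{X_0/S_0}^{-1}$. It gives $\ob(X)\ctr1=0$ for the section $1$ of $\Omega^d_{X_0/S_0}\otimes L=\cO_{X_0}$. Contraction with this section is an isomorphism $\Theta_{X_0/S_0}\simeq\Omega^{d-1}_{X_0/S_0}\otimes L$. Hence $\ob(X)=0$.
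\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
We use a pluri-anticanonical divisor, as in \cite{Sano}. By Bertini's theorem, the zero scheme $G$ of a general section of $\cH$ is transverse to all log strata of $X_0$. Let $X_A$ be a deformation. Since $H^1(X_0,\cH)=0$, the section lifts to $\omega_{X_A/A}^{-N}(N\phi)$. Add the zero scheme of the lift to the log structure of $X_A$. By transversality, a local equation of it is one of the smooth coordinates in a chart. So the resulting log scheme $X'_A$ is log smooth and saturated.

The log canonical bundle of $X'_0$ is $\omega_{X_0/S_0}(G)\equiv\cO(\phi+(1-\frac1N)G)$, and this section is admissible. By Theorem~\ref{thm:main}, $X'_A$ lifts to some $X'_B$ along any surjection $B\to A$. Replace $\cM_{X'_B}$ by the preimage of $\oM_{X_0}\subseteq\oM_{X'_0}$. This gives a lifting of $X_A$. It is log smooth, because by uniqueness $X'_B$ is locally obtained by adding a divisor to a log smooth lifting of $X_A$.
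\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
We use the $\PP^1$-bundle construction of \cite{IM2, Fel}. For a deformation $(X_A,\cL_A)$, let $Y_A=\PP(\cO\oplus\cL_A)$, with the log structure defined by that of $X_A$ and the two distinguished sections. Let $\pi\colon Y_0\to X_0$ be the projection. Then $\omega_{Y_0/S_0}=\pi^*\omega_{X_0/S_0}$, and $\pi^*\phi$ is admissible since its new slopes are $0$. So $Y_0$ is unobstructed.

The obstruction to lifting $(X_A,\cL_A)$ lies in $H^2(X_0,\mathcal D)$, where $\mathcal D$ is the sheaf of infinitesimal automorphisms of the pair, an extension of $\Theta_{X_0/S_0}$ by $\cO_{X_0}$. The natural map $\mathcal D\to R\pi_*\Theta_{Y_0/S_0}$ takes it to $\ob(Y_A)=0$. This map is an isomorphism, as one sees by trivializing $\cL_0$. Thus the pair lifts. For the last claim, take $\cL_0$ ample and apply Grothendieck's existence theorem.
\end{proof}

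\subsection{Proof of Theorem~\ref{thm:sharp}}

Fix an elliptic curve $E$ with the trivial log structure. The examples are products, in the spirit of the obstructed manifolds of Kodaira--Spencer \cite{KS}.

\begin{lemma}\label{lem:product}
Let $Z_0\to S_0$ be proper, log smooth and saturated, and let $X_0=E\times Z_0$. If some section of $\Theta_{Z_0/S_0}$ does not extend to some deformation $Z_B$, then $\LD$ is not smooth. This is the case if the bracket $H^0(Z_0,\Theta)\times H^1(Z_0,\Theta)\to H^1(Z_0,\Theta)$ is non-zero.
\end{lemma}

\begin{proof}
Let $X_B=E\times Z_B$ and $B'=B[\epsilon]/(\epsilon^2)$. Liftings of $X_B$ over $B'$ are classified by $H^1(X_B,\Theta)$, and liftings over $B'/\epsilon\mathfrak m_B$ by $H^1(X_0,\Theta)$. If $\LD$ were smooth, $H^1(X_B,\Theta)\to H^1(X_0,\Theta)$ would thus be surjective. By the K\"unneth formula, it has the non-surjective direct summand
\[
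H^1(E,\cO_E)\otimes H^0(Z_B,\Theta)\longrightarrow H^1(E,\cO_E)\otimes H^0(Z_0,\Theta).
\]
For the last claim, the obstruction to extending a vector field $\theta$ to the first order deformation with class $\xi$ is $\pm[\theta,\xi]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Taking a product with $E$ preserves the slopes and the relation $\omega\equiv\cO(\phi)$.

(1) Let $g\colon Z\to\mathbb A^1$ be the blow-up of $E\times\mathbb A^1$ at two points of the fiber over $0$, with exceptional curves $R_1$ and $R_2$. This is a semistable family with log canonical bundle $\cO(\phi)$, where $\phi=R_1+R_2$ has slope $\pm1$ at both nodes. On the central fiber $Z_0$, the bundle $\Theta=\cO(-R_1-R_2)$ has degree $-2$ on $E$ and degree $1$ on each $R_i$. So $h^0(Z_0,\Theta)=2$, whereas $g_*\Theta$ is a line bundle. By the theorem on formal functions, some section does not extend over $A_n$ for large $n$. Hence $E\times Z_0$ is obstructed.

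(2) Let $Z_0$ be the Hirzebruch surface $\PP(\cO\oplus\cO(m))$, with boundary consisting of the two distinguished sections $\Sigma_\pm$, where $\Sigma_\pm^2=\pm m$, and one fiber $F$. Its log canonical divisor is
\[
-F\sim_\QQ\tfrac1m\Sigma_--\tfrac1m\Sigma_+.
\]
A Borel subgroup of $\mathrm{SL}_2$ preserves the boundary, so $\mathfrak g=H^0(Z_0,\Theta)$ is not abelian. On $E\times Z_0$, the bracket between $\mathfrak g$ and $H^1(E,\cO_E)\otimes\mathfrak g$ is therefore non-zero. Hence $E\times E\times Z_0$ is obstructed.

(3) Let $Z$ be the smooth projective toric surface with torus coordinates $x,y$ and rays
\[
(1,0),\ (1,1),\ \dots,\ (1,m+1),\ (0,1),\ (-1,0),\ (0,-1).
\]
Let $D_j$ and $D_+$ be the divisors of the rays $(1,j)$ and $(0,1)$, and let $\partial$ be the toric boundary. The curve $D_m$ has self-intersection $-2$. The fiber $F=\{y=1\}$ of $y\colon Z\to\PP^1$ is linearly equivalent to $D_++\sum_jjD_j$. Let $Z_0$ be $Z$ with boundary $\partial-D_m+F$. Its log canonical divisor is
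\[
F-D_m\sim_\QQ\big(1-\tfrac1m\big)F+\tfrac1mD_++\sum_{j\neq m}\tfrac jmD_j,
\]
and the right-hand side has the required slopes. There are exact sequences
\begin{gather*}
0\to T_Z(-\log(\partial+F))\to\cO_Z^{\oplus2}\to\cO_F\to0,\\
0\to T_Z(-\log(\partial+F))\to\Theta_{Z_0/S_0}\to N_{D_m/Z}\to0.
\end{gather*}
The first gives $H^2(Z,T_Z(-\log(\partial+F)))=0$. By the second, $H^1(Z_0,\Theta)$ then surjects onto $H^1(D_m,N_{D_m/Z})\simeq k$. This surjection is equivariant for the action of $\mathbb G_m$ on $Z_0$ which scales $x$.

We have $N_{D_m/Z}=\cO(K_{D_m})\otimes\cO(-K_Z)$. The group acts trivially on $H^1(D_m,\cO(K_{D_m}))$, and near $D_m$ the bundle $\cO(K_Z)$ is generated by $dx\wedge dy/y$, which has non-zero weight. So $\mathbb G_m$ acts non-trivially on $H^1(Z_0,\Theta)$. The derivative of this action is the bracket with the generating vector field, which is therefore non-zero. Hence $E\times Z_0$ is obstructed.
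\end{proof}

\end{document}
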